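\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\alg}{\textsc{SumTrim}}
\newcommand{\nk}{\textsc{NK-means}}
\newcommand{\Opt}{\mathit{Opt}}
\newcommand{\A}{\mathcal{A}}

\title{Noise Removal for $k$-Means Clustering by Summing Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof that $k$-means with $z$ outliers reduces to
ordinary $k$-means when every optimal cluster has at least $3z$ points. Im et
al.\ (2020) stated such a reduction, which discards $2z$ points and loses a
factor of $9$. We obtain the factor $9$ while discarding only $z$ points, namely
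those with the largest sum of squared distances to their $3z$ nearest neighbors.
The proof sums the approximate triangle inequality twice and pairs each retained
outlier with a discarded inlier. It needs no threshold, case analysis or
optimization. In Euclidean space, changing one line improves $9$ to $5$. Our
filter differs from the \nk\ filter of Im et al., and some change is necessary:
we show that the factor $9$ is false for \nk, and that the correct constant for
it is $26$.
\end{abstract}

\section{Introduction}

The $k$-means objective charges each point its squared distance to the nearest of
$k$ centers. A few stray points can therefore decide where the centers go. The
usual remedy, going back to \citet{CKMN01}, is to let a solution leave some
points unserved.

\begin{definition}[$k$-Means with Outliers]
An instance consists of a set $X$ of $n$ points in $\mathbb{R}^d$ and positive
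integers $k$ and $z$. For a set $C$ of $k$ centers, let $f_z^X(C)$ be the sum of
the $n-z$ smallest values of $d^2(x,C)$ over $x\in X$. The task is to minimize
$f_z^X(C)$, and $\Opt$ denotes the minimum.
\end{definition}

It is natural to attack this problem by filtering out suspicious points and
passing the rest to an ordinary $k$-means algorithm. \citet{IQMSZ20} proposed
such a procedure, \nk. Their main theorem (Theorem~1 of the arXiv version) states
that if every optimal cluster has at least $3z$ points and the $k$-means
algorithm is an $\alpha$-approximation, then the resulting centers satisfy
\begin{equation}\label{eq:goal}
  f_{2z}^X(C)\le 9\alpha\cdot\Opt .
\end{equation}
Their Corollary~1 drops the size assumption and replaces $2z$ by $(3k+2)z$.

\subsection{Our Results and Contributions}

\paragraph{A Short Proof of the Reduction:}
We prove \eqref{eq:goal}, under the same assumption and with the same constant,
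for a filter that we call \alg\ (Theorem~\ref{thm:main}). The filter discards $z$
points instead of $2z$ and, unlike \nk, does not need to know $\Opt$. The same
argument gives the version without the size assumption, and it gives the factor
$5\alpha$ in Euclidean space. The whole proof of Theorem~\ref{thm:main} is
Lemma~\ref{lem:score} and the paragraph that follows it.

\paragraph{The Correct Constant for \nk:}
We do not prove \eqref{eq:goal} for \nk\ itself, because that statement is false
for every $\alpha\ge1$. We give a short proof of the bound $26\alpha$ for the
unmodified algorithm, along with examples whose ratio approaches $26\alpha-1$
(Theorem~\ref{thm:nk}). This part explains why the filter was changed, and the
proof of Theorem~\ref{thm:main} does not depend on it.

\subsection{Comparison to the Previous Work}

\paragraph{Reductions to $k$-Means:}
The analysis of \citet{IQMSZ20} fixes a radius in terms of $\Opt$ and passes
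through a claim and three lemmas about the points whose balls are well populated.
We keep their basic observation that a large enough neighborhood must contain
many inliers.

The closest work, and the simplest earlier proof of \eqref{eq:goal} that we know,
is due to \citet{JZ26}. They also replace the filter. They discard the $z$ points
whose $2z$-th nearest neighbor is farthest away, and they obtain the factor $9$
with $z$ outliers and no knowledge of $\Opt$. Those two improvements are theirs,
as is the plan of comparing retained outliers with equally many discarded
inliers. Their proof introduces the threshold score and the two extreme
misclassified points, derives two lower bounds on $\Opt$ from these quantities,
and maximizes a rational function in each of three cases. A variant, which sums
the unsquared distances to the neighbors of ranks $z+1$ through $3z$, achieves
$5.98$ in any metric space, with a constant defined by a quartic equation.

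What is new here is the use of a score that is a sum of \emph{squared} distances,
like the objective. Score and cost then bound each other by linear inequalities,
and these can simply be added. The threshold, the extreme points, the three cases
and the maximization all disappear. Our constant $5$ improves on $5.98$ in
Euclidean space, while theirs is the better one in general metrics.

\paragraph{Nearest-Neighbor Scores:}
The score itself is known. Ranking points by a nearest-neighbor distance is due
to \citet{RRS00}, and sums of such distances were used by \citet{EAPPS02} and
\citet{AP05}. Up to normalization, our score is the square of the
\emph{distance to a measure} of \citet{CCM11}, which \citet{GAR19} studied for
anomaly detection. Lemma~\ref{lem:score} is an elementary relative of the
stability estimates for that function.

\subsection{Overview of Our Algorithm: \alg}

Every point is scored by the cost of serving its $3z$ nearest neighbors from that
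point, and the highest scores are discarded. A low score certifies that a point
is cheap in the optimal solution, because most of its neighbors are inliers.
Conversely, a cheap inlier has a low score, because its own cluster supplies $3z$
neighbors. So whenever the filter keeps an outlier in place of an inlier, that
inlier can pay for it.

\subsection{Other Related Work}

Without a size assumption, a constant approximation that respects both $k$ and
$z$ can be obtained by iterative rounding \citep{KLS18}. Sampling algorithms that
discard extra points or open extra centers appear in \citet{BVX19} and
\citet{GR22}. \citet{IQMSZ20} also construct a coreset to speed up their
algorithm, which we do not revisit.

\section{Preliminaries}

Our only tool is the \emph{approximate triangle inequality}
\[
  d^2(x,y)\le 2d^2(x,u)+2d^2(u,y),
\]
which holds in every metric space. Accordingly, Theorem~\ref{thm:main} and
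Corollary~\ref{cor:small} are valid in every metric space.

\smallskip\noindent\textbf{Notations:}
We write $f^S(C)=\sum_{x\in S}d^2(x,C)$. An algorithm $\A$ is an
\emph{$\alpha$-approximation} if $f^S(\A(S,k))\le\alpha f^S(C')$ for every input
$S$ and every set $C'$ of $k$ centers. Fix an optimal solution $C^*$ of
$(X,k,z)$, and let $c(x)=d^2(x,C^*)$ be the \emph{cost} of $x$. The $z$ points
that $C^*$ leaves unserved are the \emph{outliers} and the others are the
\emph{inliers}, so the costs of the inliers sum to $\Opt$. Assigning each inlier
to a nearest center of $C^*$ yields the \emph{optimal clusters}. Such a cluster
is \emph{large} if it has at least $3z$ points.

If a filter discards a set $Y$ of at most $q$ points and $C=\A(X\setminus Y,k)$,
then
\begin{equation}\label{eq:blackbox}
  f_q^X(C)\le f^{X\setminus Y}(C)\le\alpha\sum_{x\in X\setminus Y}c(x).
\end{equation}
To analyze a filter, it therefore suffices to bound the total cost of the
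retained points.

\section{\alg\ Algorithm}

\noindent\textbf{Algorithm Intuition:}
We would like to discard the points of largest cost, but the costs depend on the
unknown $C^*$. We use a computable stand-in, the \emph{score}
\[
  w(x)=\min_{S\subseteq X,\ |S|=3z}\ \sum_{u\in S}d^2(x,u).
\]
The minimum is attained by the $3z$ points nearest to $x$, counting $x$ itself.

\smallskip\noindent\textbf{Formal Algorithm:}
Algorithm~\ref{alg:main} takes the number $q$ of points to discard as a
parameter. We assume $n>q$, since otherwise nothing remains to be clustered. In
each statement below, $\A$ is an $\alpha$-approximation.

\begin{theorem}\label{thm:main}
Suppose that every optimal cluster has at least $3z$ points. Then the output $C$
of \alg\ with $q=z$ satisfies
\[
  f_{2z}^X(C)\le f_z^X(C)\le 9\alpha\cdot\Opt .
\]
\end{theorem}

\begin{corollary}\label{cor:small}
With no assumption on the clusters, the output $C$ of \alg\ with $q=(3k+1)z$
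satisfies $f_{(3k+1)z}^X(C)\le 9\alpha\cdot\Opt$.
\end{corollary}

\begin{corollary}\label{cor:euclid}
In $\mathbb{R}^d$ with unrestricted centers, both bounds hold with $5$ in place
of $9$.
\end{corollary}

\begin{algorithm}[ht]
\caption{$\alg(X,k,z,q,\A)$}\label{alg:main}
\begin{algorithmic}[1]
\STATE Compute $w(x)$ for every $x\in X$
\STATE Let $Y$ consist of the $q$ points of highest score, breaking ties arbitrarily
\STATE Return $\A(X\setminus Y,k)$
\end{algorithmic}
\end{algorithm}

\subsection{Implementation Details}

Each score takes $n$ distance computations and one linear-time selection. The
algorithm thus runs in time $O(n^2d)$ plus one call to $\A$. This matches the
time that \nk\ spends on a single guess of $\Opt$.

\section{The Approximation Ratio of \nk}

The \nk\ filter is given $\Opt$ and sets $r=2\sqrt{\Opt/z}$. It calls a point
\emph{heavy} if at least $2z$ points of $X$ lie within distance $r$ of it. It
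retains exactly the points within distance $r$ of a heavy point, and it runs $\A$
on them.

\begin{theorem}\label{thm:nk}
Let $\alpha\ge1$, and consider instances in which every optimal cluster has at
least $3z$ points.
\begin{enumerate}
\item[(a)] For every $\alpha$-approximation $\A$, the output of \nk\ satisfies
$f_{2z}^X(C)\le26\alpha\cdot\Opt$.
\item[(b)] There are such instances on the real line, with $k=2$, and
$\alpha$-approximations $\A$ for which $f_{2z}^X(C)/\Opt$ exceeds any prescribed
number below $26\alpha-1$.
\end{enumerate}
\end{theorem}

Since $26\alpha-1>9\alpha$, part (b) rules out \eqref{eq:goal} for \nk, even when
$\A$ is exact. The discrepancy comes from the last step of the proof in
\citet{IQMSZ20}. There the bound $d(x,C^*)\le2r$, established for heavy points,
is applied to all retained outliers, and $4r^2z$ is evaluated as $8\,\Opt$ rather
than $16\,\Opt$. By part (a), only the constant is affected.

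\section{Conclusion}

Scoring points by a sum of squared distances turns the reduction from $k$-means
with outliers to $k$-means into two inequalities and a pairing. We have not tried
to optimize the constants. It would be interesting to know the best factor that
any efficient filter can achieve when all optimal clusters are large.

\appendix
\section*{Supplementary Material}

\section{Analysis of \alg}

This section proves Theorem~\ref{thm:main} and its corollaries. We begin by
comparing scores with costs.

\begin{lemma}\label{lem:score}
For every point $x\in X$ and every point $y$ of a large optimal cluster,
\[
  z\,c(x)\le w(x)+\Opt
  \qquad\text{and}\qquad
  w(y)\le 6z\,c(y)+2\,\Opt .
\]
\end{lemma}

\begin{proof}
For any point $u$, going from $x$ through $u$ to the center nearest $u$ gives
$c(x)\le 2d^2(x,u)+2c(u)$. At least $2z$ of the $3z$ points nearest to $x$ are
inliers. Sum over $2z$ such points $u$ and divide by $2$ to get the first
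inequality.

For any point $u$ in the cluster of $y$, going through their common center gives
$d^2(y,u)\le 2c(y)+2c(u)$. Sum over $3z$ such points $u$ to get the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are $z$ outliers and $z$ discarded points. So the retained outliers
$x_1,\dots,x_m$ and the discarded inliers $y_1,\dots,y_m$ are equal in number,
and $m\le z$. The filter discards the highest scores, so $w(x_i)\le w(y_i)$, and
Lemma~\ref{lem:score} gives
\begin{equation}\label{eq:swap}
  c(x_i)\le 6c(y_i)+3\,\Opt/z .
\end{equation}
Thus the retained points cost at most six times the total cost of the inliers,
plus $3\,\Opt$:
\[
  \sum_{x\in X\setminus Y}c(x)
  \le\sum_{\text{inliers }u\notin Y}c(u)+6\sum_{i=1}^m c(y_i)+3\,\Opt
  \le 9\,\Opt .
\]
Now apply \eqref{eq:blackbox}.
\end{proof}

Each corollary changes one step of this proof.

\begin{proof}[Proof of Corollary~\ref{cor:small}]
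Suppose that $m$ outliers are retained. Among the $(3k+1)z$ discarded points,
$z-m$ are outliers and at most $3kz$ belong to clusters that are not large. At
least $m$ therefore belong to large clusters. Take $m$ of them as
$y_1,\dots,y_m$ and continue as before.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:euclid}]
Let $y$ lie in a large cluster $P$. By optimality, the center of $P$ is its mean,
so expanding the squares gives the standard identity
$\sum_{u\in P}d^2(y,u)=|P|\,c(y)+\sum_{u\in P}c(u)$. The $3z$ smallest terms on
the left make up at most a $3z/|P|\le1$ fraction of the sum, and hence
$w(y)\le 3z\,c(y)+\Opt$. With this in place of the second inequality of
Lemma~\ref{lem:score}, \eqref{eq:swap} becomes $c(x_i)\le3c(y_i)+2\,\Opt/z$, and
the total is at most $5\,\Opt$.
\end{proof}

\section{Analysis of \nk}

This section proves Theorem~\ref{thm:nk}.

\begin{proof}[Proof of Theorem~\ref{thm:nk}(a)]
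Call an inlier \emph{near} if it is within distance $r/2$ of $C^*$. Fewer than
$z$ inliers fail to be near, since $z$ such inliers would cost more than
$zr^2/4=\Opt$. Each optimal cluster therefore has more than $2z$ near points, and
these are within distance $r$ of one another. So every near inlier is heavy and
is retained, and at most $2z$ points are discarded.

A retained point $x$ is within distance $r$ of a heavy point. That heavy point
has at least $z$ inliers within distance $r$, and one of them is near. Hence
$d(x,C^*)\le r+r+r/2$, that is, $c(x)\le25\,\Opt/z$. The retained inliers cost at
most $\Opt$ and the retained outliers at most $25\,\Opt$. Now apply
\eqref{eq:blackbox}.
\end{proof}

For the lower bound, we make the filter retain outliers at the largest distance
that part (a) allows. Serving them then takes a center away from the true
clusters.

\begin{proof}[Proof of Theorem~\ref{thm:nk}(b)]
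Fix $\beta$ with $1<\beta<26\alpha-1$. Put $\rho=2-1/z$, and fix $z$ so large
that
\[
  U:=(\beta+1)z+4\ <\ \alpha L,
  \qquad\text{where } L:=z+(z-1)(1+2\rho)^2 .
\]
This is possible because $U/z\to\beta+1$ and $L/z\to26$. Let $N\to\infty$, put
$\delta=\sqrt{2\beta z/N}$, and let $X$ consist of the following points.
\[
\begin{array}{l|ccccc}
  \text{position} & -\delta & 0 & 1 & 1+\rho & 1+2\rho\\ \hline
  \text{number of points} & N & N & z & 1 & z-1
\end{array}
\]
Repeated points are only a convenience, as moving each point by at most $N^{-2}$
changes none of the limits below. Match the points at $-\delta$ with those at $0$
into $N$ \emph{pairs}. A pair served by a single center costs at least
$\delta^2/2=\beta z/N$.

Call a set $C$ of two centers \emph{central} if both lie in $[-2\delta,2\delta]$.
If $C$ is central, then the last three columns of the table show that
\begin{equation}\label{eq:central}
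  f_z^X(C)\ge z-o(1)\qquad\text{and}\qquad f^X(C)\ge L-o(1).
\end{equation}
If $C$ is not central, one of its centers is farther than $\delta$ from both
$-\delta$ and $0$. Every pair then costs at least $\delta^2/2$, whether or not it
uses that center. Removing $2z$ points leaves at least $N-2z$ pairs intact, so
\begin{equation}\label{eq:noncentral}
  f_z^X(C)\ge f_{2z}^X(C)\ge\beta z-o(1).
\end{equation}

\emph{The instance satisfies the assumption.} We have $f_z^X(\{-\delta,0\})=z$.
Together with \eqref{eq:central} and \eqref{eq:noncentral}, this gives
$\Opt\to z$. If one optimal cluster had fewer than $3z$ points, the other would
contain at least $N-4z$ whole pairs and would cost at least $\beta z-o(1)$. Since
$\beta>1$, this is impossible for large $N$.

\emph{The filter discards nothing.} Since $r\to2$, we have $r>\rho$ for large
$N$. The $2z$ points in the last three columns are within distance $\rho$ of the
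point $1+\rho$, so that point is heavy and all of them are retained. The points
at $-\delta$ and $0$ are heavy themselves.

\emph{The output can be non-central.} The non-central set
$C_0=\{-\delta/2,\,1+2\rho\}$ has $f^X(C_0)\le U+o(1)$. If an optimal $2$-means
solution of $X$ is non-central, let $\A$ return it. Otherwise the $2$-means
optimum is at least $L-o(1)$ by \eqref{eq:central}. Since $U<\alpha L$, the set
$C_0$ is then $\alpha$-approximate for large $N$, and we let $\A$ return $C_0$.
On all other inputs, let $\A$ return an optimum.

In either case \eqref{eq:noncentral} gives $f_{2z}^X(C)/\Opt\ge\beta-o(1)$, and
$\beta$ may be taken arbitrarily close to $26\alpha-1$.
\end{proof}

\end{document}
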